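\documentclass[preprint,number,sort&compress,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zak}{\mathrm{Z}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{Moving averages and the zero of the Zak transform of
periodic exponential B-splines\tnoteref{t1}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\tnotetext[t1]{AMS subject classification: 42C15, 41A15}

\begin{abstract}
We give a short proof of the theorem of Kloos and St\"ockler that the Zak
transform of a periodic exponential B-spline of order $m\ge2$ vanishes at
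exactly one point of $[0,1)^2$, and that this point lies on the line
$\omega=\tfrac12$. For fixed $\omega$, the Zak transform arises from a step
function by moving averages and multiplications by positive weights. A
bilinear identity with three non-negative terms shows that no zero is created
if $0<\omega<\tfrac12$, and the intermediate value theorem settles
$\omega=\tfrac12$. The proof starts from the definition of the B-spline and
uses no other result of spline theory. The theorem for totally positive
functions of finite type follows.
\end{abstract}

\end{frontmatter}


\section*{Introduction}

In Gabor analysis, a signal is described by its inner products with the
functions $e^{2\pi il\beta x}g(x-k\alpha)$, $k,l\in\Z$, where $g$ is a fixed
window and $\alpha,\beta>0$. Whether these functions form a frame for
$L^2(\R)$ is closely tied to the zeros of the Zak transform
$$
  \zak_\alpha g(x,\omega)=\sum_{k\in\Z}g(x-k\alpha)e^{2\pi ik\alpha\omega},
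  \qquad (x,\omega)\in\R^2 .
$$
A continuous Zak transform always has a zero in
$[0,\alpha)\times[0,\tfrac1\alpha)$, so one zero is the least possible. Kloos
and St\"ockler \cite[Theorem 3.2]{KS} proved that $\zak_1B_m$ has just one
zero in $[0,1)^2$ for every periodic exponential B-spline (PEB-spline) $B_m$
of order $m\ge2$. They deduced the same for totally positive (TP) functions of
finite type $m\ge2$. Kloos \cite{Kloos} and Vinogradov and Ulitskaya \cite{VU}
extended the latter result to all continuous integrable TP functions, and this
extension enters the recent determination of their frame sets in \cite{DGLST}.

Our aim is a simpler proof of the theorem on PEB-splines, for arbitrary
periodic exponential weights. There are two proofs in \cite{KS}. The first
rests on the variation-diminishing property of Tschebycheffian B-splines. The
second, which is used again in \cite{Kloos}, is written for purely exponential
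weights and applies a differential operator to the polynomial-exponential
pieces of the spline. Both need the local linear independence of B-splines,
Rolle's theorem, and a comparison of numbers of sign changes on long intervals.
We need none of these. They are replaced by Lemma~\ref{average}, which concerns
a single moving average and whose main step is the identity \eqref{eq:key}.

Averaging is an old idea in this subject. Schoenberg \cite{Schoenberg:1981}
generated the Zak transforms of polynomial B-splines, his exponential Euler
splines, in this way, and their geometry as plane curves was studied in
\cite{deBoor,JRS}. The argument closest to ours is due to Hasannasab and Lemvig
\cite[Theorem 3.2]{HL}. For the polynomial B-spline $N_m$ and $1<\alpha<m$,
they exclude zeros of $\zak_\alpha N_m$ by an induction over moving averages.
In each step they confine the integrand to a sector, construct a continuous
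branch of the argument, keep track of its increment over one period, and
differentiate to prove that it is monotone. The inequality in our condition (P)
below occurs there as a consequence of this monotonicity. Our observation is
that (P) passes from one step to the next by itself, which makes all four
operations unnecessary. Moreover, (P) is not affected by positive weights. On
the line $\omega=\tfrac12$, the induction in \cite[Section 4]{HL} uses the
symmetry of $N_m$, which general PEB-splines lack. There we adapt the familiar
monotonicity argument for the classical Euler splines. These comparisons refer
to the proofs in \cite{KS,Kloos,HL}; the other papers are cited for their
results only.

In Section~1, we recall PEB-splines and derive their recursion from the
definition. Section~2 contains the lemma on moving averages. In Section~3, we
obtain the theorem and its corollary for TP functions of finite type. The frame
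results in \cite[Sections 4 and 5]{KS} are not discussed.


\section{PEB-splines}

By a \emph{weight} we mean a positive continuous function $w$ on $\R$ with
$w(x+1)=\rho\,w(x)$ for some constant $\rho>0$. Equivalently,
$w(x)=e^{\lambda x}r(x)$ with $\lambda\in\R$ and a positive, continuous,
$1$-periodic function $r$. Given weights $w_j\in C^{m-j}(\R)$ with constants
$\rho_j$, $1\le j\le m$, the associated Tschebycheff space is defined
recursively by
$$
  \mathcal U(w_m)=\R\,w_m,\qquad
  \mathcal U(w_j,\ldots,w_m)=\{w_jv\mid v'\in\mathcal U(w_{j+1},\ldots,w_m)\}.
$$
Integer shifts change a weight only by a constant factor, so they leave these
spaces invariant.

\begin{definition}[PEB-spline, see {\cite[Section 2]{KS}}]
A \emph{spline} for $w_1,\ldots,w_m$ is a function in $C^{m-2}(\R)$ which
agrees on each interval $(k,k+1)$, $k\in\Z$, with some element of
$\mathcal U(w_1,\ldots,w_m)$. For $m=1$, right-continuity replaces the
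smoothness condition. A \emph{PEB-spline of order $m$} is a spline with support
$[0,m]$.
\end{definition}

We denote the moving average of a locally integrable function $f$ by
$$
  Af(x)=\int_{x-1}^x f(t)\,dt .
$$
In the formulas below, weights act by multiplication and operators are applied
from right to left. The following representation is the integrated form of a
known differentiation formula, which is attributed to Ron in
\cite[Section 2]{KS}. We include a proof for completeness.

\begin{lemma}\label{recursion}
The PEB-splines for $w_1,\ldots,w_m$ are the nonzero multiples of
\begin{equation}\label{eq:B}
  B_m=w_1A\,w_2A\cdots w_{m-1}A\,w_m\,\chi_{[0,1)} .
\end{equation}
\end{lemma}

\begin{proof}
Clearly, $B_m$ is positive on $(0,m)$ and zero outside $[0,m)$. We show by
induction that $B_m$ is a spline, that every spline $S$ vanishing on
$(-\infty,0)$ equals a multiple $cB_m$ on $[0,1)$, and that $S=cB_m$ on $\R$ if
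$S$ also vanishes on $[m,\infty)$. This is obvious for $m=1$.

For $m\ge2$ we write $B_m=w_1A\tilde B$, where $\tilde B$ belongs to
$w_2,\ldots,w_m$, and take derivatives from the right. Then
$(B_m/w_1)'=\tilde B-\tilde B(\cdot-1)$, so $B_m$ is a spline. The function
$s=(S/w_1)'$ is a spline for $w_2,\ldots,w_m$. Hence $s=c\tilde B$ on $[0,1)$,
and integration gives $S=cB_m$ there. If $S$ vanishes on $[m,\infty)$, then
$s-c\tilde B$ vanishes outside $[1,m)$ and therefore equals
$c'\tilde B(\cdot-1)$ for some $c'$. From $\int_\R s=0$ we get $c'=-c$, that
is, $S=cB_m$.
\end{proof}


\section{Moving averages of quasi-periodic functions}

We say that a locally integrable function $h:\R\to\C$ has the
\emph{multiplier} $z$, if $h(x+1)=z\,h(x)$ for all $x\in\R$. For $u,v\in\C$ we
let
$$
  [u,v]=\Im(\bar uv).
$$
This form is bilinear over $\R$, with $[u,u]=0$ and $[u,zu]=|u|^2\Im z$. We
consider two conditions on $h$.
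\begin{itemize}
\item[(P)] $h$ has a multiplier $z$ with $\Im z>0$, $h$ has no zeros, and
$$
  [h(s),h(t)]\ge0\qquad\text{whenever}\quad s\le t\le s+1 .
$$
\item[(N)] $h$ is real, has a multiplier $z<0$, and is strictly positive on
some interval $(c,c+1)$.
\end{itemize}
Multiplication by a weight preserves each condition, because it changes the
multiplier and the values of $h$ only by positive factors. The next lemma shows
that averaging preserves them too.

\begin{lemma}\label{average}
Let $H=Ah$.
\begin{itemize}
\item[a)] If $h$ satisfies {\rm(P)}, then so does $H$.
\item[b)] If $h$ satisfies {\rm(N)}, then so does $H$, and the zero set of $H$
is $d+\Z$ for some $d\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $H$ is continuous and has the same multiplier $z$ as $h$. For
$x\le y\le x+1$ we put
$$
  a=\int_{x-1}^{y-1}h,\qquad b=\int_{y-1}^{x}h,\qquad\text{so that}\qquad
  za=\int_x^y h .
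$$
Then $H(x)=a+b$ and $H(y)=b+za$.

a) Bilinearity gives
\begin{equation}\label{eq:key}
  [H(x),H(y)]=[a,b]+[b,za]+|a|^2\Im z .
\end{equation}
The first two terms are double integrals of $[h(s),h(t)]$, over
$x-1\le s\le y-1\le t\le x$ and over $y-1\le s\le x\le t\le y$, respectively.
In both domains we have $s\le t\le s+1$. Thus all three terms are non-negative,
and $[H(x),H(y)]\ge0$. If $H(x)=0$, then \eqref{eq:key} forces $a=0$ for every
$y\in[x,x+1]$. Then $h=0$ almost everywhere on $[x-1,x]$, contrary to (P).

b) We have $H(y)-H(x)=(1-z^{-1})\int_x^yh$, so $H$ is strictly increasing on
$[c,c+1]$. Since $H(c+1)=zH(c)$ and $z<0$, it follows that $H(c)<0<H(c+1)$.
Hence $H$ has exactly one zero $d$ in $[c,c+1]$, and its zero set is $d+\Z$.
The interval $(d,d+1)$ contains $c+1$ and no zero, so $H$ is positive there.
\end{proof}


\section{Zeros of the Zak transform of PEB-splines and TP functions}

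For polynomial B-splines, the following result goes back to Schoenberg
\cite{Schoenberg:1973}, see also \cite{JRS}. The general case is the main
theorem of \cite{KS}.

\begin{theorem}[{\cite[Theorem 3.2]{KS}}]\label{main}
For every PEB-spline $B_m$ of order $m\ge2$, the zero set of $\zak_1B_m$ in
$[0,1)^2$ consists of a single point, which has the form
$(\tilde x,\tfrac12)$.
\end{theorem}

\begin{proof}
We may assume that $B_m$ is given by \eqref{eq:B}. For $z\in\C\setminus\{0\}$
and compactly supported $f$, let $E_zf=\sum_{k\in\Z}z^kf(\cdot-k)$. This sum is
locally finite, and
$$
  E_z(w_jf)=w_jE_{z/\rho_j}f,\qquad E_zAf=AE_zf,\qquad
  E_z\chi_{[0,1)}(x)=z^{\lfloor x\rfloor}.
$$
With $\zeta=e^{2\pi i\omega}/(\rho_1\cdots\rho_m)$ and
$h(x)=\zeta^{\lfloor x\rfloor}$, we therefore have
\begin{equation}\label{eq:Z}
  \zak_1B_m(\cdot,\omega)=w_1A\,w_2A\cdots w_{m-1}A\,w_m\,h .
\end{equation}

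If $\omega=0$, then $h$ is positive, and so is the function \eqref{eq:Z}.

If $0<\omega<\tfrac12$, then $\Im\zeta>0$. For $s\le t\le s+1$, the value
$h(t)$ is either $h(s)$ or $\zeta h(s)$, so $h$ satisfies (P). By
Lemma~\ref{average}\,a), the function \eqref{eq:Z} satisfies (P) and, in
particular, has no zeros. This also covers $\tfrac12<\omega<1$, because
$\zak_1B_m(x,1-\omega)=\overline{\zak_1B_m(x,\omega)}$.

If $\omega=\tfrac12$, then $\zeta<0$ and $h=1$ on $(0,1)$, so $h$ satisfies
(N). Since $m\ge2$, at least one average is taken in \eqref{eq:Z}. By
Lemma~\ref{average}\,b), the zero set of the function \eqref{eq:Z} is
$\tilde x+\Z$ for some $\tilde x\in[0,1)$.
\end{proof}

\begin{remark}
The modulus of $\zeta$ plays no role in the proof. Hence $E_zB_m$ has no real
zeros if $z\in\C\setminus(-\infty,0]$, and exactly one zero in $[0,1)$ if
$z<0$. For exponential weights, the first assertion corresponds to the result
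on the complexified Zak transform in \cite[Section 3]{Kloos}.
\end{remark}

A TP function of finite type $m$ is a function $g$ with Fourier transform
$$
  \hat g(\omega)=\int_\R g(x)e^{-2\pi ix\omega}\,dx
  =C\prod_{\nu=1}^m(1+2\pi i\omega a_\nu^{-1})^{-1},
$$
where $C>0$ and $a_\nu\in\R\setminus\{0\}$. In other words,
$g=C\,g_{a_1}*\cdots*g_{a_m}$, where $g_a(x)=|a|e^{-ax}$ if $ax>0$ and
$g_a(x)=0$ otherwise. For $m\ge2$, this function is continuous and decays
exponentially. As in \cite{KS}, we pass from $g$ to a B-spline by factoring the
Zak transform. The factorization \eqref{eq:factor} is \cite[Theorem 3.4]{KS},
and we derive it here in the time domain.

\begin{corollary}[{\cite[Corollary 3.5]{KS}}]
If $g$ is a TP function of finite type $m\ge2$ and $\alpha>0$, then the zero
set of $\zak_\alpha g$ in $[0,\alpha)\times[0,\tfrac1\alpha)$ consists of a
single point, which has the form $(\tilde x,\tfrac1{2\alpha})$.
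\end{corollary}

\begin{proof}
The dilated function $f=g(\alpha\,\cdot)$ is again TP of finite type $m$, and
$\zak_\alpha g(x,\omega)=\zak_1f(x/\alpha,\alpha\omega)$. So we may take
$\alpha=1$. Let $b_a(x)=e^{-ax}\chi_{[0,1)}(x)$ and
$B=b_{a_1}*\cdots*b_{a_m}$. Convolution with $b_a$ is the operator
$e^{-a(\cdot)}A\,e^{a(\cdot)}$. Therefore $B$ is the PEB-spline \eqref{eq:B}
with weights $w_j(x)=e^{(a_{j-1}-a_j)x}$, where $a_0=0$.

Let $T$ denote the shift $Tg=g(\cdot-1)$. For either sign of $a$, we have
$g_a-e^{-a}Tg_a=a\,b_a$ almost everywhere. Convolving these identities gives
$$
  \prod_{\nu=1}^m(\mathrm{id}-e^{-a_\nu}T)\,g=C\,a_1\cdots a_m\,B ,
$$
and this holds everywhere, as both sides are continuous. Under $\zak_1$, the
shift $T$ becomes multiplication by $e^{-2\pi i\omega}$. Thus
\begin{equation}\label{eq:factor}
  \prod_{\nu=1}^m(1-e^{-a_\nu-2\pi i\omega})\;\zak_1g(x,\omega)
  =C\,a_1\cdots a_m\,\zak_1B(x,\omega).
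\end{equation}
Since the $a_\nu$ are real and nonzero, the factors in front of the two Zak
transforms never vanish. The assertion follows from Theorem~\ref{main}.
\end{proof}


\end{document}
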